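\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
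\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bR}{\mathbf R}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Uad}{U_{\mathrm{ad}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Peng's Maximum Principle for Path-Dependent McKean--Vlasov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Peng's maximum principle for McKean--Vlasov evolution equations in a Hilbert space whose coefficients are general smooth functionals of the past trajectory and of its law. The noise is controlled and the control domain need not be convex. We allow pointwise delays in the state and in the control, dependence on the law of the control, and common noise. No Hilbert--Schmidt condition is placed on the derivatives, and the coefficients are differentiated only once with respect to the measure. This removes the structural hypotheses from a recent theorem of Guatteri, Masiero and Wessels. The proof has two parts: an optimal control also solves a problem in which the law is frozen, and the short time interval on which a spike variation builds up is asymptotically invisible to every bounded bilinear form on path space. When second derivatives in the measure exist, we also obtain a further necessary condition, which involves a third adjoint state.
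\end{abstract}

{\small\noindent\textit{Mathematics Subject Classification (2020):} 93E20, 49N80, 49K45, 93C23.\\
\textit{Keywords:} stochastic maximum principle, mean-field control, path dependence, delay, common noise.}

\section{Introduction}

This paper concerns the optimal control of stochastic equations whose coefficients depend on the past of the state and on its distribution. Fix a horizon $T>0$, the generator $A$ of a $C_0$-semigroup on a separable Hilbert space $H$, and control delays $0=d_0<d_1<\dots<d_N$, where $N\ge0$. The problem is to minimize
\begin{equation}\label{cost}
J(u)=\E\left[\int_0^T l(t,X,\bu(t),\mu_t)\dd t+m(X,\mu^X)\right]
\end{equation}
subject to
\begin{equation}\label{state}
\begin{cases}
\mathrm dX(t)=[AX(t)+b(t,X,\bu(t),\mu_t)]\dd t+\sigma(t,X,\bu(t),\mu_t)\dd W(t),\quad t\in[0,T],\\
X(0)=x_0 .
\end{cases}
\end{equation}
Here $\bu(t)=(u(t-d_0),\dots,u(t-d_N))$, the control $u$ takes values in a set $\Uad$ which need not be convex, and the coefficients at time $t$ may depend on the whole path $X|_{[0,t]}$. The Wiener process $W=(W^0,W^1)$ has a common part $W^0$, which may be absent, and an idiosyncratic part $W^1$. The measures $\mu_t$ and $\mu^X$ are the laws of $(X,\bu(t))$ and of $X$, conditional on $W^0$.

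We look for necessary conditions for optimality. If the control enters $\sigma$, a spike variation of length $\eps$ moves the state by $\sqrt\eps$, so the cost has to be expanded to second order. Peng \cite{Peng} dealt with the quadratic terms through a second adjoint state $P$. Three lines of extension of his theorem are relevant here.

For mean-field equations in $\R^n$ without delay, the principle is due to Buckdahn, Djehiche and Li \cite{BDL} for dependence on the mean, and to Buckdahn, Li and Ma \cite{BLM} for dependence on the law. They assume that the second derivatives in the measure exist and show that the corresponding terms are negligible. Spille and Stannat \cite{SS1} dualize these terms by a third adjoint equation instead. In \cite{SS2} they use this method to treat common noise. There the third adjoint state remains in the optimality condition, which is stated as an average over the idiosyncratic noise.

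For delay equations without mean-field terms, first order conditions can be found in \cite{HP,LSW}. With non-convex domains and controlled noise, Meng, Shi, Wang and Zhang \cite{MSWZ} treat pointwise and exponentially distributed delays by means of Volterra equations. Guatteri and Masiero \cite{GM} allow each coefficient to depend on the integral of the past against a fixed finite measure, which they approximate by measures with densities. In the mean-field case, first order conditions are given in \cite{GXZ,HMP}, and Hao and Meng \cite{HM} study spike variations for a scalar forward--backward system with one pointwise delay.

In infinite dimensions, $P$ is operator-valued and the usual theory of backward stochastic differential equations (BSDEs) does not apply to it. One may define $P$ as a stochastic bilinear form \cite{DM,FHT} or by transposition \cite{LZ}.

The three lines meet in the work of Guatteri, Masiero and Wessels \cite{GMW}, which is our starting point. They prove Peng's principle for mean-field delay equations in $\R^n$ in which the law enters only through expectations, and the past only through integrals against square-integrable densities. Pointwise delay is therefore excluded. Their proof lifts the equation to a Hilbert space and needs the derivatives of the lifted coefficients to be Hilbert--Schmidt. More general systems are left open there.

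We remove these restrictions. For $N=0$ our main result, Theorem \ref{thm:main}, states that an optimal control satisfies
\begin{equation}\label{intro}
\hH(t,X,u(t))-\hH(t,X,v)-\frac12\Tr\big(\delta\sigma(t)^*P(t)\,\delta\sigma(t)\big)\ge0\qquad\text{for all }v\in\Uad,\quad \mathrm dt\otimes\bP\text{-a.e.},
\end{equation}
where $\delta\sigma(t)=\sigma(t,X,v,\mu_t)-\sigma(t,X,u(t),\mu_t)$ and $\hH$ is the Hamiltonian \eqref{hatH}. The theorem contains \cite[Theorem 5.1]{GMW}, see Remark \ref{rem:GMW}. It also covers the following cases, none of which is contained in the works above.
\begin{itemize}[nosep]
\item The coefficients are general twice Fr\'echet differentiable functionals of the continuous path, with or without dependence on its law.
\item The state solves a McKean--Vlasov evolution equation with an arbitrary $C_0$-semigroup, and the derivatives of the coefficients are not Hilbert--Schmidt.
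\item There is common noise, but the Lions derivatives $\partial_\mu^2$ and $\partial_x\partial_\mu$ do not exist. Condition \eqref{intro} is still pointwise and has no third adjoint state.
\end{itemize}
If these two derivatives do exist, Theorem \ref{thm:third} gives in addition the path-dependent, infinite-dimensional counterpart of the inequality of \cite{SS2}.

The proof separates the mean-field dependence from the delay. First we let a small fraction of the population switch to another control. To first order in this fraction, we find that the optimal control is a global minimizer of a problem with frozen law (Theorem \ref{thm:frozen}). This is the idea behind potential mean-field games \cite{LL,CD}. The closest result we know is that of H\"ofer and Soner \cite{HS}, which concerns dynamics without interaction and a particular class of law-dependent dynamics. Here the interaction in the dynamics is accounted for by the first adjoint state. Second, we apply a spike variation to the frozen problem. The rescaled variation of the state develops a jump, so it has no limit in the uniform norm. A Banach space argument with disjoint supports shows that this does no harm (Lemma \ref{lem:thin}).

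We define the first adjoint state by transposition, in the spirit of \cite{HP,LZ}, and the second as a bilinear form, following \cite{DM,FHT}. We do not claim that $P$ solves an operator-valued BSDE in general. Our smoothness assumptions exclude running maxima and most Nemytskii operators on $L^2$.

Section \ref{sec:prel} fixes the setting, and Section \ref{sec:var} analyzes the two kinds of variation. The adjoint states are constructed in Section \ref{sec:adj}, and the optimality conditions are proved in Section \ref{sec:smp}. Appendix \ref{app} contains the lemma on path space.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

\begin{itemize}
\item $H$ and $\Xi=\Xi^0\oplus\Xi^1$ are real separable Hilbert spaces. We require $\Xi^1\ne\{0\}$ and allow $\Xi^0=\{0\}$. We fix an orthonormal basis $(e_i)$ of $\Xi$ contained in $\Xi^0\cup\Xi^1$. We put $S(t)=e^{tA}$ and $K=H\times L_2(\Xi,H)$, where $L_2$ denotes the Hilbert--Schmidt operators.

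\item $(\Omega,\bP)=(\Omega^0\times\Omega^1,\bP^0\otimes\bP^1)$. The factors carry cylindrical Wiener processes $W^0$ in $\Xi^0$ and $W^1$ in $\Xi^1$, and $W_i$ is the component of $W$ along $e_i$. The initial value $x_0$ is defined on $\Omega^1$, is independent of $W^1$, and has moments of all orders. The augmented filtrations generated by $(x_0,W)$ on $\Omega$ and by $(x_0,W^1)$ on $\Omega^1$ are $(\cF_t)$ and $(\cF_t^1)$. Both are right-continuous.

\item $\E^1$ and $\cL^1$ denote expectation and law with respect to $\omega^1$, for fixed $\omega^0$. For a random variable $Y$ we write $\tilde Y=Y(\omega^0,\tilde\omega^1)$, where $\tilde\omega^1$ ranges over a copy of $\Omega^1$, and $\tE$ integrates over that copy. The symbols $\check Y$ and $\check\E$ refer to a further copy.

\item $\cC=C([0,T];H)$ has the supremum norm $\|\cdot\|$, and $\|Y\|_r=\E[\|Y\|^r]^{1/r}$. The space $\bS^r$ consists of the continuous adapted processes with $\|Y\|_r<\infty$. The space $\bL^r$ consists of the progressively measurable elements of $L^r(\Omega\times[0,T];K)$.

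\item $\Uad$ is a non-empty subset of a separable Banach space, and $\cZ=\cC\times\Uad^{N+1}$. We fix $\kappa\in\{0,1\}$, and for $z=(x,a)\in\cZ$ we set $|z|=\|x\|+|a|$ and $|z|_\kappa=\|x\|+\kappa|a|$. The space $\cP_2(\cZ)$ carries the $2$-Wasserstein distance, and $|\mu|^2=\int|z|^2\mu(\mathrm dz)$.

\item A progressively measurable $\Uad$-valued process $u$ is admissible if $\E\int_0^T(|u|^2+\kappa|u|^r)\dd t<\infty$ for all $r<\infty$. At negative times all controls equal a given bounded Borel function with values in $\Uad$.
\end{itemize}

Measurability and integrals of operator-valued maps are understood after evaluation at fixed vectors. Continuity refers to the operator norm.

\subsection{Assumptions}

We write $F=(b,\sigma):[0,T]\times\cZ\times\cP_2(\cZ)\to K$, and $\phi$ stands for any of $F$, $l$, $m$. In formulas for $\phi=m$, the variables $t$ and $a$ are to be deleted and measures are to be replaced by their marginals on $\cC$. A linear functional derivative of $\phi$ is a map $\phi_\mu(t,z,\mu;z')$, where $z'=(x',a')\in\cZ$, such that
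\begin{equation}\label{flat}
\phi(t,z,\nu)-\phi(t,z,\mu)=\int_0^1\!\!\int_{\cZ}\phi_\mu\big(t,z,\mu+\theta(\nu-\mu);z'\big)\,(\nu-\mu)(\mathrm dz')\dd\theta .
\end{equation}

\begin{assumption}\label{A1}
Each $\phi$ has a linear functional derivative $\phi_\mu$. The Fr\'echet derivatives $\phi_x$ of $\phi$ in $x$ and $\phi_{\mu x'}$ of $\phi_\mu$ in $x'$ exist. Moreover:
\begin{enumerate}[label=(\roman*),nosep]
\item $\phi$, $\phi_x$, $\phi_\mu$, $\phi_{\mu x'}$ are Borel measurable, and continuous for fixed $t$.
\item For $\phi=F,l$, the values of $\phi$ and $\phi_\mu$ at time $t$ do not change when $x$ and $x'$ are stopped at $t$ and $\mu$ is replaced by its image under this stopping.
\item With $w=1+|z|+|z'|+|\mu|$ and $w_\kappa=1+|z|_\kappa+|z'|_\kappa+\int|\cdot|_\kappa\dd\mu$,
\begin{align*}
|F|+|F_\mu|&\le Cw_\kappa, & \|F_x\|+\|F_{\mu x'}\|&\le C,\\
|\phi|+|\phi_\mu|&\le Cw^2, & \|\phi_x\|+\|\phi_{\mu x'}\|&\le Cw\qquad(\phi=l,m).
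\end{align*}
\end{enumerate}
\end{assumption}

\begin{assumption}\label{A2}
The second Fr\'echet derivatives $\phi_{xx}$ and $\phi_{\mu x'x'}$ exist and are measurable and bounded. They are continuous in $x$ and in $x'$, respectively.
\end{assumption}

\begin{remark}
The value $\kappa=0$ corresponds to the growth conditions of \cite{GMW}, and $\kappa=1$ allows $b$ and $\sigma$ to grow linearly in the control. In Lions' notation, $\phi_{\mu x'}=\partial_\mu\phi$ and $\phi_{\mu x'x'}=\partial_y\partial_\mu\phi$. A given initial history is regarded as part of the coefficients. For smooth $\psi$ with bounded derivatives, the assumptions thus allow terms such as
\[
\psi\big(x(t-d(t))\big),\qquad \psi\Big(\int x(t+\theta)\,\nu(\mathrm d\theta)\Big),\qquad \int\psi(x(t+\theta))\,\nu(\mathrm d\theta),\qquad\int\psi\big(x(t),x'(t-d)\big)\,\mu(\mathrm dz'),
\]
with any Borel function $d(\cdot)\ge0$ and any finite signed measure $\nu$ on $[-d,0]$.
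\end{remark}

The next assumption is needed only for Theorem \ref{thm:third} and the statements leading to it. The maps $\phi^{(1)}$ and $\phi^{(2)}$ play the roles of $\partial_x\partial_\mu\phi$ and $\partial^2_\mu\phi$.

\begin{assumption}\label{A3}
There are bounded measurable maps $\phi^{(1)}(t,z,\mu;z')$ and $\phi^{(2)}(t,z,\mu;z',z'')$, with values in the bounded bilinear maps on $\cC$, with the following properties. For fixed $t$, the maps $\phi^{(1)}$, $\phi^{(2)}$, $\phi_{xx}$, $\phi_{\mu x'x'}$ are jointly continuous. Let $y\in\cC$, let $Z'=(X',a')$ and $Y'$ be square-integrable random elements of $\cZ$ and $\cC$, and let $(Z'',Y'')$ be an independent copy of $(Z',Y')$. Then $\theta\mapsto\phi(t,x+\theta y,a,\cL(X'+\theta Y',a'))$ is twice differentiable, and its second derivative at $0$ is
\[
\phi_{xx}(y,y)+\E\big[\phi_{\mu x'x'}(Z')(Y',Y')+2\phi^{(1)}(Z')(y,Y')+\phi^{(2)}(Z',Z'')(Y',Y'')\big],
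\]
where the omitted arguments are $(t,x,a,\cL(Z'))$.
\end{assumption}

\subsection{Preliminary Results for the State Equation}

For $\alpha=(\alpha^b,\alpha^\sigma)\in\bL^r$ with $r>2$, let
\[
\cK\alpha(t)=\int_0^tS(t-s)\alpha^b(s)\dd s+\int_0^tS(t-s)\alpha^\sigma(s)\dd W(s).
\]
The factorization method \cite[Proposition 7.3]{DPZ} shows that $\cK:\bL^r\to\bS^r$ is bounded, with a constant depending only on $r$, $T$ and $\sup_{t\le T}\|S(t)\|$. Rescaling an interval of length $\eps$ to unit length gives
\begin{equation}\label{conv}
\|\cK\alpha\|_r\le C\eps^{\frac12-\frac1r}\|\alpha\|_{\bL^r}\qquad\text{if $\alpha$ vanishes outside a time interval of length $\eps$.}
\end{equation}

\begin{lemma}\label{lem:volterra}
Let $r>2$ and $f\in\bS^r$, and let $\Psi:\bS^r\to\bL^r$ satisfy
$\E|\Psi(Y)(t)-\Psi(Y')(t)|^r\le c\,\E\sup_{s\le t}|Y(s)-Y'(s)|^r$ for a.e.\ $t$.
Then $Y=f+\cK\Psi(Y)$ has a unique solution in $\bS^r$. For every $Y'\in\bS^r$,
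\begin{equation}\label{residual}
\|Y-Y'\|_r\le C\,\|f+\cK\Psi(Y')-Y'\|_r ,
\end{equation}
where $C$ depends on $\Psi$ only through $c$.
\end{lemma}

\begin{proof}
Applying \eqref{conv} to $\one_{[0,t]}\alpha$ gives $\E\sup_{s\le t}|\cK\alpha(s)|^r\le C\,\E\int_0^t|\alpha|^r\dd s$. Picard iteration and Gr\"onwall's inequality now apply as usual.
\end{proof}

We call $f+\cK\Psi(Y')-Y'$ the residual of $Y'$. By \eqref{flat} and Assumption \ref{A1}, for square-integrable random elements $(Y,a')$ and $(Y',a')$ of $\cZ$,
\begin{equation}\label{lip}
|F(t,y,a,\cL(Y,a'))-F(t,y',a,\cL(Y',a'))|\le C\sup_{s\le t}|y(s)-y'(s)|+C\,\E\sup_{s\le t}|Y(s)-Y'(s)| .
\end{equation}
Hence, for each admissible control, \eqref{state} has a unique mild solution. It lies in every $\bS^r$, and its cost is finite.

\section{Variational Equations}\label{sec:var}

From now on $u$ is an optimal control with state $X$, and we write $Z_t=(X,\bu(t))$, $\mu_t=\cL^1(Z_t)$ and $\mu^X=\cL^1(X)$. Let $v$ be any admissible control, with delay vector $\bv$. We denote by $V^v$ the solution of the \emph{frozen} state equation
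\begin{equation}\label{frozen}
V^v=S(\cdot)x_0+\cK F(\cdot,V^v,\bv,\mu),
\end{equation}
in which $\mu=(\mu_t)$ is the optimal flow. Thus $V^u=X$. For a process $Y$ we put
\[
D\phi(t)Y=\phi_x(t,Z_t,\mu_t)Y+\tE\big[\phi_{\mu x'}(t,Z_t,\mu_t;\tilde Z_t)\tilde Y\big].
\]
For $\phi=F$ we denote the two summands by $F_xY$ and $\cM Y$.

\subsection{Variation of a Small Part of the Population}

Let $\eta\in(0,1)$. If a fraction $\eta$ of the population uses $v$ and the rest uses $u$, the states of the two groups solve
\begin{equation}\label{mix}
\begin{gathered}
X^\eta=S(\cdot)x_0+\cK F(\cdot,Z^\eta,\mu^\eta),\qquad V^\eta=S(\cdot)x_0+\cK F(\cdot,Z^{\prime\eta},\mu^\eta),\\
Z^\eta_t=(X^\eta,\bu(t)),\qquad Z^{\prime\eta}_t=(V^\eta,\bv(t)),\qquad \mu_t^\eta=(1-\eta)\cL^1(Z^\eta_t)+\eta\,\cL^1(Z^{\prime\eta}_t).
\end{gathered}
\end{equation}
By \eqref{lip} and Lemma \ref{lem:volterra} in $H\times H$, this system has a unique solution, which is bounded in every $\bS^r$ uniformly in $\eta$. Let
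\[
C_\eta=\E\Big[\int_0^Tl(t,Z_t^\eta,\mu^\eta_t)\dd t+m(X^\eta,\mu^\eta)\Big],
\]
define $C'_\eta$ in the same way from $Z^{\prime\eta}$ and $V^\eta$, and put $J_\eta=(1-\eta)C_\eta+\eta C'_\eta$.

The filtration need not contain an independent coin that selects the group. We produce one from $W^1$ on a short initial interval, a device used to compare weak and strong formulations \cite{DPT}.

\begin{lemma}\label{lem:coin}
Under Assumption \ref{A1}, $J_\eta\ge J(u)$ for every $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
Fix $e_i\in\Xi^1$. For $k>1/T$ choose an event $\fA_k$ of probability $\eta$ which is determined by $W_i(1/k)$. It is independent of $\cF^1_0$, so backward martingale convergence gives
\begin{equation}\label{mixing}
\E^1[\one_{\fA_k}G]=\E^1\big[\one_{\fA_k}\E^1[G\,|\,\cF^1_{1/k}]\big]\longrightarrow\eta\,\E^1[G],\qquad G\in L^1(\Omega^1).
\end{equation}
Let $\bar Z^k_t=(\bar X^k,\bar\bu^k(t))$ equal $Z_t^{\prime\eta}$ on $\fA_k$ and $Z_t^\eta$ on its complement. We apply \eqref{mixing} to continuous functions of $Z^\eta_t$ and $Z_t^{\prime\eta}$ with quadratic growth. This gives $\cL^1(\bar Z^k_t)\to\mu^\eta_t$ in $\cP_2(\cZ)$ for a.e.\ $(t,\omega^0)$.

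Let $u^k=v$ on $[1/k,T]\times\fA_k$ and $u^k=u$ elsewhere. This control is admissible, and $\bu^k(t)=\bar\bu^k(t)$ unless $t\in\bigcup_j[d_j,d_j+1/k)$. We claim that if $\|Y^k-\bar X^k\|_r\to0$ for all $r$, then
\begin{equation}\label{claim}
\phi\big(t,Y^k,\bu^k(t),\cL^1(Y^k,\bu^k(t))\big)-\phi(t,\bar Z^k_t,\mu_t^\eta)\longrightarrow0
\end{equation}
in every $L^r(\Omega\times[0,T])$ for $\phi=F$, and in $L^1$ for $\phi=l,m$. Indeed, $\cL^1(Y^k,\bu^k(t))\to\mu^\eta_t$ in measure, and the distance between $(Y^k,\bu^k(t))$ and $\bar Z_t^k$ tends to zero in measure. Moreover, $\bar Z^k_t$ is one of the two points $Z^\eta_t$, $Z_t^{\prime\eta}$, which do not depend on $k$. Continuity of $\phi$ therefore gives \eqref{claim} in measure. The growth bounds and $|\bu^k|\le|\bu|+|\bv|$ give the required uniform integrability.

Let $\alpha$ and $\alpha'$ be the two integrands in \eqref{mix}, and set
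\[
Y^k=S(\cdot)x_0+\cK\big(\alpha+\one_{[1/k,T]}\one_{\fA_k}(\alpha'-\alpha)\big).
\]
Then $Y^k-\bar X^k=-\one_{\fA_k}\cK(\one_{[0,1/k)}(\alpha'-\alpha))$ tends to zero in every norm $\|\cdot\|_r$. The integrand defining $Y^k$ differs from $F(\cdot,\bar Z^k,\mu^\eta)$ by a term which tends to zero in $L^r$. By \eqref{claim}, the residual of $Y^k$ in the state equation for $u^k$ tends to zero. So the state $X^k$ of $u^k$ satisfies $\|X^k-\bar X^k\|_r\to0$, by \eqref{residual}. Now \eqref{claim} for $X^k$, together with \eqref{mixing}, shows that $J(u^k)\to J_\eta$. Since $J(u^k)\ge J(u)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:mix}
Suppose that Assumption \ref{A1} holds. Put $Z'_t=(V^v,\bv(t))$ and
\[
\Gamma\phi(t)=\tE\big[\phi_\mu(t,Z_t,\mu_t;\tilde Z'_t)-\phi_\mu(t,Z_t,\mu_t;\tilde Z_t)\big].
\]
Then $\|X^\eta-X\|_r+\|V^\eta-V^v\|_r=O(\eta)$ for all $r$. Along $\eta=2^{-n}$ we have
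\begin{equation}\label{mixexp}
\phi(t,Z^\eta_t,\mu^\eta_t)-\phi(t,Z_t,\mu_t)=D\phi(t)(X^\eta-X)+\eta\,\Gamma\phi(t)+o(\eta),
\end{equation}
in $\bL^4$ for $\phi=F$ and in $L^1$ for $\phi=l,m$, and
\begin{equation}\label{mixlim}
C'_\eta-C_\eta\longrightarrow\E\Big[\int_0^T\big(l(t,Z'_t,\mu_t)-l(t,Z_t,\mu_t)\big)\dd t+m(V^v,\mu^X)-m(X,\mu^X)\Big].
\end{equation}
\end{proposition}

\begin{proof}
We have $\mu^\eta_t-\cL^1(Z^\eta_t)=\eta(\cL^1(Z_t^{\prime\eta})-\cL^1(Z^\eta_t))$. By \eqref{flat}, replacing $\mu^\eta_t$ with $\cL^1(Z_t^\eta)$ changes the integrands in \eqref{mix} by $O(\eta)$ in $\bL^r$. So $X^\eta$ has residual $O(\eta)$ in \eqref{state}, and $\xi=X^\eta-X$ satisfies $\|\xi\|_r=O(\eta)$. By \eqref{lip}, $V^\eta$ then has residual $O(\eta)$ in \eqref{frozen}. This proves the first assertion.

Along $\eta=2^{-n}$ these errors are summable. Hence $X^\eta\to X$ and $V^\eta\to V^v$ almost surely, $\sup_\eta(\|X^\eta\|+\|V^\eta\|)$ has all moments, and $\mu_t^\eta\to\mu_t$ almost everywhere. Dominated convergence gives \eqref{mixlim}.

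Write $\nu^\theta=\mu_t+\theta(\mu^\eta_t-\mu_t)$. The left-hand side of \eqref{mixexp} equals
\begin{align*}
&\int_0^1\phi_x(t,X+\theta\xi,\bu(t),\mu^\eta_t)\xi\dd\theta
+\int_0^1\!\!\int_0^1\tE\big[\phi_{\mu x'}(t,Z_t,\nu^\theta;\tilde X+\theta'\tilde\xi,\tilde\bu(t))\tilde\xi\,\big]\dd\theta'\dd\theta\\
&\qquad+\eta\int_0^1\tE\big[\phi_\mu(t,Z_t,\nu^\theta;\tilde Z_t^{\prime\eta})-\phi_\mu(t,Z_t,\nu^\theta;\tilde Z^\eta_t)\big]\dd\theta .
\end{align*}
By dominated convergence, the derivatives in the first line converge to their values at $\eta=0$. The convergence holds in $L^8$ for $\phi=F$ and in $L^2$ for $\phi=l,m$, with respect to all variables of integration. Since $\|\xi\|_8=O(\eta)$, the first line is $D\phi(t)\xi+o(\eta)$. In the same way, the last integral converges to $\Gamma\phi$, in $\bL^4$ and in $L^1$ respectively.
\end{proof}

\subsection{Linear Equations with Jumps}

Let $\cD$ be the linear span of $\cC$ and the paths $\one_{(t,T]}h$ with $t\in[0,T)$ and $h\in H$, equipped with the supremum norm. By Lemma \ref{lem:thin}, bounded linear maps $\cC\to K$ and bounded bilinear forms on $\cC$ extend canonically to $\cD$. We use these extensions without change of notation. Each $\cD$-valued process below jumps only at finitely many deterministic times.

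For an adapted $\cD$-valued process $f$ with $\|f\|_r<\infty$, define $Rf$ and $\bR f$ by
\[
Rf=f+\cK(F_x\,Rf),\qquad \bR f=f+\cK(DF\,\bR f).
\]
Lemma \ref{lem:volterra}, applied to $Rf-f$ and $\bR f-f$, gives existence, uniqueness and the bounds
\begin{equation}\label{Rbound}
\|Rf-f\|_r\le C\|F_xf\|_{\bL^r},\qquad\|\bR f-f\|_r\le C\|DFf\|_{\bL^r}.
\end{equation}
If $f$ vanishes on $[0,s]$, then so do $Rf$ and $\bR f$. A real $\cF_s$-measurable factor $\zeta$ with all moments can then be moved through $\cK$, so that
\begin{equation}\label{commute}
R(\zeta f)=\zeta Rf,\qquad\text{and}\qquad\bR(\zeta f)=\zeta\bR f\quad\text{if $\zeta$ depends only on $\omega^0$.}
\end{equation}
For $t<T$ and $h\in L^8(\Omega,\cF_t;H)$ we put
\[
f^{t,h}=\one_{(t,T]}S(\cdot-t)h,\qquad Y^{t,h}=Rf^{t,h},\qquad\bY^{t,h}=\bR f^{t,h}.
\]
Thus $Y^{t,h}$ and $\bY^{t,h}$ solve the linearizations of \eqref{frozen} and \eqref{state}, respectively, started from $h$ at time $t$ with zero past.

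\begin{definition}
Fix finitely many times $\tau_j\in[0,T)$ and let $I_\eps=\bigcup_j(\tau_j,\tau_j+\eps]$. A family $(\chi^\eps)$ of $\cD$-valued processes, not necessarily adapted, is \emph{negligible} if $\|\chi^\eps\|_r=O(1)$ and $\|\one_{I_\eps^c}\chi^\eps\|_r\to0$ as $\eps\to0$, for all $r$. We write $Y^\eps\approx\bar Y^\eps$ if $Y^\eps-\bar Y^\eps$ is negligible.
\end{definition}

A negligible family stays negligible when it is multiplied by random variables that are bounded in every $L^r$.

\begin{lemma}\label{lem:negl}
Suppose that Assumption \ref{A1} holds and that $(\chi^\eps)$ is negligible.
\begin{enumerate}[label=(\roman*),nosep]
\item $F_x\chi^\eps$ and $\cM\chi^\eps$ tend to zero in every $L^r(\Omega\times[0,T];K)$. If $\chi^\eps$ is adapted, then $R\chi^\eps$ and $\bR\chi^\eps$ are negligible.
\item Let $B$ be a random bilinear form on $\cC$ with $\|B\|\in L^{4/3}$, and let $Y^\eps$ be $\cD$-valued with $\|Y^\eps\|_8=O(1)$. Then $B(\chi^\eps,Y^\eps)$ and $B(Y^\eps,\chi^\eps)$ tend to zero in $L^1$.
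\end{enumerate}
\end{lemma}

\begin{proof}
Split $\chi^\eps$ into $\one_{I^c_\eps}\chi^\eps$ and the pieces $\one_{(\tau_j,\tau_j+\eps]}\chi^\eps$. By Lemma \ref{lem:thin},
\[
|F_x(t)\chi^\eps|\le C\|\one_{I_\eps^c}\chi^\eps\|+\vartheta_\eps(t,\omega)\|\chi^\eps\|,\qquad
|B(\chi^\eps,Y^\eps)|\le\big(\|B\|\,\|\one_{I^c_\eps}\chi^\eps\|+\vartheta'_\eps(\omega)\|\chi^\eps\|\big)\|Y^\eps\|,
\]
where $\vartheta_\eps\le C$ and $\vartheta'_\eps\le C\|B\|$ tend to zero pointwise. They are measurable because $\cC$ is separable. The same bounds hold for $F_{\mu x'}$ and for $B(Y^\eps,\chi^\eps)$. H\"older's inequality and dominated convergence give the stated limits. The assertion about $R$ and $\bR$ then follows from \eqref{Rbound}.
\end{proof}

\subsection{Spike Variations}

For $\tau\in(0,T)$ and $\fB\in\cF_\tau$, let $u^\eps=v$ on $(\tau,\tau+\eps]\times\fB$ and $u^\eps=u$ elsewhere. Put $\tau_j=\tau+d_j$. From now on $j$ runs over the indices with $\tau_j<T$, and $\eps$ is so small that the intervals $[\tau_j,\tau_j+\eps]$ are disjoint and contained in $[0,T)$.

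Let $\bu^j(t)$ be the vector $\bu(t)$ with its $j$-th entry replaced by $v(t-d_j)$. Then $\bu^\eps=\bu^j$ on $(\tau_j,\tau_j+\eps]\times\fB$, and $\bu^\eps=\bu$ outside $I_\eps\times\fB$. We set
\begin{align*}
\delta_j\phi(t)&=\phi(t,X,\bu^j(t),\mu_t)-\phi(t,Z_t,\mu_t),\\
\Delta_j\phi(t)&=\phi\big(t,X,\bu^j(t),\cL^1(X,\bu^j(t))\big)-\phi(t,Z_t,\mu_t),\\
\zeta^\eps_{ij}&=\eps^{-1/2}\big(W_i(\tau_j+\eps)-W_i(\tau_j)\big).
\end{align*}

\begin{proposition}\label{prop:spike}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and consider one of the following cases.
\begin{enumerate}[label=(\alph*),nosep]
\item $\xi^\eps=V^{u^\eps}-X$, $h_{ij}=\one_\fB\,\delta_j\sigma(\tau_j)e_i$ and $Y_{ij}=Y^{\tau_j,h_{ij}}$.
\item Assumption \ref{A3} holds, $\fB=\Omega$, and $\xi^\eps=X^\eps-X$, where $X^\eps$ solves \eqref{state} with control $u^\eps$. Here $h_{ij}=\Delta_j\sigma(\tau_j)e_i$, and $Y_{ij}=Y^{\tau_j,h_{ij}}$ if $e_i\in\Xi^1$, while $Y_{ij}=\bY^{\tau_j,h_{ij}}$ if $e_i\in\Xi^0$.
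\end{enumerate}
For every $\tau$ outside a null set which does not depend on $\fB$, we have $\|\xi^\eps\|_r=O(\sqrt\eps)$ for all $r$, and for each $n$
\begin{equation}\label{structure}
\eps^{-1/2}\xi^\eps\approx\sum_j\sum_{i\le n}\zeta^\eps_{ij}Y_{ij}+\varrho^{\eps,n},\qquad\text{where}\quad\lim_{n\to\infty}\sup_\eps\|\varrho^{\eps,n}\|_r=0\ \text{ for all }r.
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta_j=\delta_jF$ in case (a) and $\beta_j=\Delta_jF$ in case (b). These processes lie in every $\bL^r$ and depend neither on $\tau$ nor on $\fB$. By Lebesgue's differentiation theorem, almost every $\tau$ satisfies
\begin{equation}\label{lebesgue}
\E|\beta_j(\tau_j)|^r<\infty,\qquad\frac1\eps\int_{\tau_j}^{\tau_j+\eps}\E|\beta_j(t)-\beta_j(\tau_j)|^r\dd t\to0\qquad\text{for all $j$ and all }r\in\mathbb N .
\end{equation}
Fix such a $\tau$ and put $D^\eps=\cK\big(\one_\fB\sum_j\one_{(\tau_j,\tau_j+\eps]}\beta_j\big)$.

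\textbf{Step 1: linearization.} The residual of $X$ in the equation for $X+\xi^\eps$ is $D^\eps$. So $\|\xi^\eps\|_r\le C\|D^\eps\|_r=O(\sqrt\eps)$ by \eqref{residual}, \eqref{conv} and \eqref{lebesgue}. In case (a), Taylor's formula off $I_\eps$ and the Lipschitz bound on $I_\eps$ give
\[
\xi^\eps=D^\eps+\cK(F_x\xi^\eps)+\cK\rho^\eps,\qquad|\rho^\eps|\le C\big(\|\xi^\eps\|^2+\E^1\|\xi^\eps\|^2\big)+C\one_{I_\eps}\big(\|\xi^\eps\|+\E^1\|\xi^\eps\|\big).
\]
In case (b) the same holds with $DF$ in place of $F_x$. Thus $\|\rho^\eps\|_{\bL^r}=O(\eps+\eps^{1/2+1/r})$. Up to an error $o(\sqrt\eps)$ in $\bS^r$, we therefore have $\xi^\eps=RD^\eps$ in case (a) and $\xi^\eps=\bR D^\eps$ in case (b).

\textbf{Step 2: the forcing term.} By \eqref{conv} and \eqref{lebesgue}, replacing $\beta_j(t)$ with $\beta_j(\tau_j)$ changes $D^\eps$ by $o(\sqrt\eps)$. After this replacement the drift part is $O(\eps)$. Let $\sqrt\eps\,\bar\varrho^{\eps,n}$ be the contribution of the noise components with $i>n$. By \eqref{conv},
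\[
\sup_\eps\|\bar\varrho^{\eps,n}\|_r\le C\sum_j\Big\|\Big(\sum_{i>n}|h_{ij}|^2\Big)^{1/2}\Big\|_{L^r(\Omega)}\longrightarrow0\qquad(n\to\infty).
\]
What remains of $\eps^{-1/2}D^\eps$ is the sum over $j$ and $i\le n$ of the processes
\[
M^\eps_{ij}(t)=\eps^{-1/2}\int_0^t\one_{(\tau_j,\tau_j+\eps]}(s)\,S(t-s)h_{ij}\dd W_i(s).
\]
These are bounded in every $\bS^r$ and vanish on $[0,\tau_j]$. For $t>\tau_j+\eps$,
\[
M^\eps_{ij}(t)-\zeta_{ij}^\eps S(t-\tau_j)h_{ij}=S(t-\tau_j-\eps)\,\eps^{-1/2}\int_{\tau_j}^{\tau_j+\eps}\big(S(\tau_j+\eps-s)-S(\eps)\big)h_{ij}\dd W_i(s).
\]
The normalized integral on the right tends to zero in $L^r$, by the Burkholder--Davis--Gundy inequality and the strong continuity of $S$. With $f_{ij}^\eps=\one_{(\tau_j+\eps,T]}f^{\tau_j,h_{ij}}$ we obtain
\begin{equation}\label{forcing}
\eps^{-1/2}D^\eps\approx\sum_j\sum_{i\le n}\zeta_{ij}^\eps f^\eps_{ij}+\bar\varrho^{\eps,n},
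\end{equation}
and every term here is adapted.

\textbf{Step 3: case (a).} By Lemma \ref{lem:negl}(i) we may apply $R$ to \eqref{forcing}, and also to the relation $f^\eps_{ij}\approx f^{\tau_j,h_{ij}}$. Using \eqref{commute} with $s=\tau_j+\eps$, we get
\begin{equation}\label{step3}
U^\eps_{ij}:=R(\zeta^\eps_{ij}f_{ij}^\eps)=\zeta^\eps_{ij}Rf^\eps_{ij}\approx\zeta^\eps_{ij}Y^{\tau_j,h_{ij}} .
\end{equation}
This proves \eqref{structure} with $\varrho^{\eps,n}=R\bar\varrho^{\eps,n}$.

\textbf{Step 4: case (b).} We apply $\bR$ to \eqref{forcing}. If $e_i\in\Xi^0$, the argument of Step 3 works for $\bR$ by \eqref{commute}. Let $e_i\in\Xi^1$. Since $DF=F_x+\cM$,
\[
\bR(\zeta^\eps_{ij}f^\eps_{ij})-U_{ij}^\eps=\bR\cK\cM U^\eps_{ij}.
\]
By \eqref{step3} and Lemma \ref{lem:negl}(i), it suffices to show that $\cM(\zeta^\eps_{ij}Y_{ij})\to0$ in every $L^r$. For fixed $(t,\omega)$, this quantity has the form $\E^1[\zeta^\eps_{ij}G]$, where $G\in L^2(\Omega^1;K)$ does not depend on $\eps$. Now
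\[
\big|\E^1[\zeta^\eps_{ij}G]\big|\le\big\|\E^1[G\,|\,\cF^1_{\tau_j+\eps}]-\E^1[G\,|\,\cF^1_{\tau_j}]\big\|_{L^2(\Omega^1)}\longrightarrow0 .
\]
The left-hand side is at most $C\,\E^1[\|Y_{ij}\|^2]^{1/2}$, so dominated convergence applies.
\end{proof}

\section{Adjoint Equations}\label{sec:adj}

\subsection{First Order Adjoint Equation}

For $\pi=(p,q)\in K$, the Hamiltonian is
\[
\cH(t,z,\mu,\pi)=\langle b(t,z,\mu),p\rangle+\langle\sigma(t,z,\mu),q\rangle_{L_2(\Xi,H)}-l(t,z,\mu).
\]
Given a process $\pi\in\bL^{4/3}$, we define the random functions
\begin{equation}\label{hatH}
\begin{aligned}
\hH(t,z)&=\cH(t,z,\mu_t,\pi(t))+\tE\big[\cH_\mu(t,\tilde Z_t,\mu_t,\tilde\pi(t);z)\big],\\
\widehat l(t,z)&=\langle\pi(t),F(t,z,\mu_t)\rangle-\hH(t,z),\\
\widehat m(x)&=m(x,\mu^X)+\tE\big[m_\mu(\tilde X,\mu^X;x)\big].
\end{aligned}
\end{equation}
The first order adjoint equation, in transposed form, is
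\begin{equation}\label{adj}
\E\int_0^T\langle\pi(t),\alpha(t)\rangle\dd t=\E\Big[\int_0^T\hH_x(t,Z_t)\,\cK\alpha\dd t-\widehat m_x(X)\,\cK\alpha\Big]\qquad\text{for all }\alpha\in\bL^4 .
\end{equation}

\begin{proposition}\label{prop:adj}
Under Assumption \ref{A1}, equation \eqref{adj} has a unique solution $\pi=(p,q)\in\bL^{4/3}$.
\end{proposition}

\begin{proof}
Exchanging $\omega^1$ and $\tilde\omega^1$ shows that \eqref{adj} is equivalent to
\begin{equation}\label{adj2}
\E\int_0^T\langle\pi,\alpha-DF\,\cK\alpha\rangle\dd t=-\E\Big[\int_0^TDl(t)\,\cK\alpha\dd t+Dm\,\cK\alpha\Big],\qquad\alpha\in\bL^4 .
\end{equation}
The right-hand side is a bounded linear functional on $\bL^4$. The equation $\alpha-DF\,\cK\alpha=\beta$ holds if and only if $\alpha=\beta+DF\,\bR\cK\beta$. Hence $I-DF\,\cK$ is an isomorphism of $\bL^4$. The claim follows from $(\bL^4)^*=\bL^{4/3}$.
\end{proof}

\begin{remark}
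Suppose that $\hH_x(t,Z_t)y=\langle g_1(t),y(t)\rangle+\one_{t\ge d}\langle g_2(t),y(t-d)\rangle$ and $\widehat m_x(X)y=\langle g,y(T)\rangle$, as happens for one pointwise delay. Then \eqref{adj} is the weak form of the anticipated BSDE \cite{PY}
\[
-\mathrm dp(t)=\big(A^*p(t)+g_1(t)+\one_{t+d\le T}\,\E[g_2(t+d)\,|\,\cF_t]\big)\dd t-q(t)\dd W(t),\qquad p(T)=-g .
\]
\end{remark}

From now on $\pi$ is the solution of \eqref{adj}. The next theorem eliminates the mean-field dependence, and it uses first derivatives only.

\begin{theorem}\label{thm:frozen}
Suppose that Assumption \ref{A1} holds. Then the optimal control $u$ minimizes, among all admissible controls $v$, the functional
\[
\widehat J(v)=\E\Big[\int_0^T\widehat l(t,V^v,\bv(t))\dd t+\widehat m(V^v)\Big],
\]
where $V^v$ solves the frozen equation \eqref{frozen}.
\end{theorem}

\begin{proof}
Let $\eta=2^{-n}$ and $\alpha=F(\cdot,Z^\eta,\mu^\eta)-F(\cdot,Z,\mu)$. Then $\cK\alpha=X^\eta-X$, and \eqref{mixexp} gives $\alpha-DF\,\cK\alpha=\eta\,\Gamma F+o(\eta)$ in $\bL^4$. We insert this into \eqref{adj2} and use \eqref{mixexp} for $l$ and $m$ to obtain
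\[
C_\eta-J(u)=\eta\,\E\Big[\int_0^T\big(\Gamma l-\langle\pi,\Gamma F\rangle\big)\dd t+\Gamma m\Big]+o(\eta).
\]
After exchanging $\omega^1$ and $\tilde\omega^1$, the expectation is the contribution of the $\tE$-terms in \eqref{hatH} to $\widehat J(v)-\widehat J(u)$. The rest of $\widehat J(v)-\widehat J(u)$ is the limit in \eqref{mixlim}. By Lemma \ref{lem:coin},
\[
0\le\frac{J_\eta-J(u)}\eta=\frac{C_\eta-J(u)}\eta+C'_\eta-C_\eta\longrightarrow\widehat J(v)-\widehat J(u).\qedhere
\]
\end{proof}

\subsection{Second Order Adjoint State}

Under Assumptions \ref{A1} and \ref{A2}, the functions $\hH$ and $\widehat m$ are twice continuously differentiable in $x$, and
\begin{equation}\label{Hbounds}
\|\hH_x(t,z)\|\le\lambda(t)+C|z|,\qquad\|\hH_{xx}(t,z)\|\le\lambda(t),\qquad\|\widehat m_{xx}\|\le C,
\end{equation}
where $\lambda(t)=C(1+|\pi(t)|+\E^1|\pi(t)|+|\mu_t|)$ belongs to $L^{4/3}(\Omega\times[0,T])$. Therefore
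\[
\Theta=\int_0^T\hH_{xx}(t,Z_t)\dd t-\widehat m_{xx}(X)
\]
is a random symmetric bilinear form on $\cC$ with $\|\Theta\|\in L^{4/3}$.

\begin{proposition}\label{prop:P}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. There is a progressively measurable process $P$ of bounded symmetric operators on $H$, unique up to $\mathrm dt\otimes\bP$-null sets, such that for a.e.\ $t$
\begin{equation}\label{P}
\langle P(t)h,h'\rangle=\E\big[\Theta(Y^{t,h},Y^{t,h'})\,\big|\,\cF_t\big]\qquad\text{for all }h,h'\in L^8(\Omega,\cF_t;H).
\end{equation}
It satisfies $\|P(t)\|\le C\,\E[\|\Theta\|^{4/3}\,|\,\cF_t]^{3/4}$.
\end{proposition}

\begin{proof}
First let $h,h'\in H$. For $\fB\in\cF_t$ we have $\one_\fB Y^{t,h}=Y^{t,\one_\fB h}$ by \eqref{commute}. Thus $\E[\|Y^{t,h}\|^8\,|\,\cF_t]\le C|h|^8$ by \eqref{Rbound}. By H\"older's inequality, the right-hand side of \eqref{P} is bounded in modulus by $C\,\E[\|\Theta\|^{4/3}\,|\,\cF_t]^{3/4}|h||h'|$.

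Let $\Pi_k$ be the smoothing operator \eqref{smooth}. The map $t\mapsto\Pi_kf^{t,h}\in\cC$ is continuous, and hence so is
\[
t\mapsto\Theta(R\Pi_kf^{t,h},R\Pi_kf^{t,h'})\in L^1(\Omega).
\]
For fixed $t$, the family $\Pi_kf^{t,h}-f^{t,h}$ is negligible with respect to the single time $t$, with $\eps=1/k$. By Lemma \ref{lem:negl}, the continuous maps above converge pointwise to $t\mapsto\Theta(Y^{t,h},Y^{t,h'})$. This limit is thus a bounded, strongly measurable map into $L^1(\Omega)$, and so it has a jointly measurable version. Its optional projection is a progressively measurable version of the right-hand side of \eqref{P}.

Now let $h,h'$ range over a countable dense $\mathbb Q$-linear subspace of $H$. Outside a single progressively measurable null set, the resulting processes are symmetric and bilinear in $(h,h')$ and obey the bound above. They therefore define $P$, which we set to zero on the null set. Identity \eqref{P} extends to simple random vectors by \eqref{commute}, and then to $L^8$ by density.
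\end{proof}

Under Assumption \ref{A3} we also define a bilinear form which depends on $(\omega^0,\omega^1,\tilde\omega^1)$:
\begin{align*}
\Theta'={}&\int_0^T\Big(2\cH^{(1)}(t,Z_t,\mu_t,\pi(t);\tilde Z_t)+\check\E\big[\cH^{(2)}(t,\check Z_t,\mu_t,\check\pi(t);Z_t,\tilde Z_t)\big]\Big)\dd t\\
&-2m^{(1)}(X,\mu^X;\tilde X)-\check\E\big[m^{(2)}(\check X,\mu^X;X,\tilde X)\big].
\end{align*}
Again $\|\Theta'\|\in L^{4/3}$. The third adjoint state is the quadratic form $\mathfrak P_t$ on $L^8(\Omega,\cF_t;H)$ given by
\[
\mathfrak P_t(h)=\mathfrak Q(\bY^{t,h}),\qquad\text{where}\quad\mathfrak Q(Y)=\E[\Theta(Y,Y)]+\E\tE[\Theta'(Y,\tilde Y)].
\]

\begin{proposition}\label{prop:dual}
For every $\tau$ outside a null set which does not depend on $\fB$, the following limits hold in cases (a) and (b) of Proposition \ref{prop:spike}, respectively:
\begin{align*}
\text{(a)}\quad&\lim_{\eps\to0}\eps^{-1}\E[\Theta(\xi^\eps,\xi^\eps)]=\sum_j\E\big[\one_\fB\Tr\big(\delta_j\sigma^*P\,\delta_j\sigma\big)(\tau_j)\big],\\
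\text{(b)}\quad&\lim_{\eps\to0}\eps^{-1}\mathfrak Q(\xi^\eps)=\sum_j\Big(\sum_{e_i\in\Xi^1}\E\langle P(\tau_j)h_{ij},h_{ij}\rangle+\sum_{e_i\in\Xi^0}\mathfrak P_{\tau_j}(h_{ij})\Big).
\end{align*}
The series in (b) converge.
\end{proposition}

\begin{proof}
We may assume that \eqref{P} holds at each $\tau_j$. For any $G\in L^{6/5}(\Omega)$,
\begin{equation}\label{weak}
\E[\zeta^\eps_{ij}\zeta^\eps_{i'j'}G]\longrightarrow\one_{(i,j)=(i',j')}\,\E[G].
\end{equation}
To see this, let $t=\max(\tau_j,\tau_{j'})$. The product $\zeta^\eps_{ij}\zeta^\eps_{i'j'}$ is $\cF_{t+\eps}$-measurable and bounded in $L^6$, and its conditional expectation given $\cF_t$ is $\one_{(i,j)=(i',j')}$. Since $\E[G\,|\,\cF_{t+\eps}]\to\E[G\,|\,\cF_t]$ in $L^{6/5}$, we obtain \eqref{weak}.

We insert \eqref{structure} into $\Theta$. The negligible part disappears by Lemma \ref{lem:negl}(ii), and \eqref{weak} applies to $G=\Theta(Y_{ij},Y_{i'j'})$. Hence
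\[
\lim_{\eps\to0}\E\big[\Theta(\eps^{-1/2}\xi^\eps-\varrho^{\eps,n},\,\eps^{-1/2}\xi^\eps-\varrho^{\eps,n})\big]=\sum_j\sum_{i\le n}\E[\Theta(Y_{ij},Y_{ij})].
\]
Deleting $\varrho^{\eps,n}$ changes the expectation on the left by at most $C(\|\varrho^{\eps,n}\|_8+\|\varrho^{\eps,n}\|_8^2)$. This tends to zero as $n\to\infty$, uniformly in $\eps$. So the sums on the right converge, and their limit is $\lim_{\eps\to0}\eps^{-1}\E[\Theta(\xi^\eps,\xi^\eps)]$. Together with \eqref{P}, this proves (a).

For (b) we use the same argument for $\Theta$, and repeat it for $\Theta'$ on the space that also carries the copy $\tilde\omega^1$. There $\tilde\zeta^\eps_{ij}=\zeta^\eps_{ij}$ if $e_i\in\Xi^0$, whereas $\tilde\zeta^\eps_{ij}$ is an increment of an independent Brownian motion if $e_i\in\Xi^1$. So the analogue of \eqref{weak} for $\zeta^\eps_{ij}\tilde\zeta^\eps_{i'j'}$ has a non-zero limit only if $(i,j)=(i',j')$ and $e_i\in\Xi^0$. It follows that
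\[
\eps^{-1}\E\tE[\Theta'(\xi^\eps,\tilde\xi^\eps)]\longrightarrow\sum_j\sum_{e_i\in\Xi^0}\E\tE[\Theta'(Y_{ij},\tilde Y_{ij})].
\]
Adding the two limits gives (b).
\end{proof}

\section{Stochastic Maximum Principle}\label{sec:smp}

We identify $v\in\Uad$ with the constant control and write $\delta_j\hH(t)=\hH(t,X,\bu^j(t))-\hH(t,X,\bu(t))$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Let $u$ be optimal for \eqref{cost}--\eqref{state}, and let $(p,q)$ and $P$ be given by \eqref{adj} and \eqref{P}. Then for every $v\in\Uad$ and almost every $\tau\in(0,T)$,
\begin{equation}\label{smp}
\sum_{j:\ \tau+d_j<T}\E\Big[\delta_j\hH(\tau+d_j)+\frac12\Tr\big(\delta_j\sigma^*P\,\delta_j\sigma\big)(\tau+d_j)\,\Big|\,\cF_\tau\Big]\le0\qquad\bP\text{-a.s.}
\end{equation}
If the control is not delayed, that is, if $N=0$, then \eqref{intro} holds outside a single $\mathrm dt\otimes\bP$-null set for all $v\in\Uad$.
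\end{theorem}

\begin{proof}
We are in case (a) of Proposition \ref{prop:spike}. Let
\[
\gamma(t)=\lambda(t)+|Z_t|+|\bv(t)|+\E^1[|\bv(t)|^2]^{1/2},
\]
which lies in $L^{4/3}(\Omega\times[0,T])$. Choose $\tau$ outside the null sets of Propositions \ref{prop:spike} and \ref{prop:dual}. We also require each $\tau_j$ to be a Lebesgue point of $t\mapsto\E[\gamma(t)^{4/3}]$ and of $t\mapsto\delta_j\hH(t)\in L^1(\Omega)$. The excluded set is null and does not depend on $\fB$.

Take $\alpha=F(\cdot,X+\xi^\eps,\bu^\eps,\mu)-F(\cdot,Z,\mu)$ in \eqref{adj}, so that $\cK\alpha=\xi^\eps$. By the definition of $\widehat l$,
\begin{equation}\label{exact}
\begin{aligned}
\widehat J(u)-\widehat J(u^\eps)={}&\E\int_0^T\Big(\hH(t,X+\xi^\eps,\bu^\eps(t))-\hH(t,Z_t)-\hH_x(t,Z_t)\xi^\eps\Big)\dd t\\
&-\E\big[\widehat m(X+\xi^\eps)-\widehat m(X)-\widehat m_x(X)\xi^\eps\big].
\end{aligned}
\end{equation}
By Taylor's formula, the first integrand equals
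\[
\one_\fB\sum_j\one_{(\tau_j,\tau_j+\eps]}(t)\big(\delta_j\hH(t)+\delta_j\hH_x(t)\xi^\eps\big)+\int_0^1(1-\theta)\,\hH_{xx}(t,X+\theta\xi^\eps,\bu^\eps(t))(\xi^\eps,\xi^\eps)\dd\theta .
\]
By \eqref{Hbounds}, the terms containing $\delta_j\hH_x$ contribute at most
\begin{equation}\label{cross}
C\,\E\int_{I_\eps}\gamma(t)\|\xi^\eps\|\dd t\le C\Big(\int_{I_\eps}\E[\gamma(t)^{4/3}]\dd t\Big)^{3/4}\eps^{1/4}\|\xi^\eps\|_4=O(\eps^{3/2}).
\end{equation}
Next, $\|\hH_{xx}(t,X+\theta\xi^\eps,\bu^\eps(t))-\hH_{xx}(t,Z_t)\|$ tends to zero in measure and is bounded by $2\lambda(t)$. It therefore tends to zero in $L^{4/3}$. Since $\|\xi^\eps\|_8^2=O(\eps)$, evaluating the second derivative at $(t,Z_t)$ causes an error $o(\eps)$. The term with $\widehat m$ is treated in the same way. By Theorem \ref{thm:frozen},
\[
0\ge\widehat J(u)-\widehat J(u^\eps)=\eps\sum_j\E[\one_\fB\,\delta_j\hH(\tau_j)]+\frac12\E[\Theta(\xi^\eps,\xi^\eps)]+o(\eps).
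\]
We divide by $\eps$ and use Proposition \ref{prop:dual}(a) to get
\[
\E\Big[\one_\fB\sum_j\Big(\delta_j\hH+\frac12\Tr\big(\delta_j\sigma^*P\,\delta_j\sigma\big)\Big)(\tau_j)\Big]\le0 .
\]
As $\fB\in\cF_\tau$ is arbitrary, this is \eqref{smp}.

If $N=0$, the expression under the conditional expectation is adapted and jointly measurable. For each $v$ it is therefore non-positive $\mathrm dt\otimes\bP$-a.e. It is also continuous in $v$. Taking the union of the null sets over a countable dense subset of $\Uad$ gives the last assertion.
\end{proof}

\begin{remark}\label{rem:GMW}
If the coefficients do not depend on the law of the control, the $\tE$-term in \eqref{hatH} cancels in $\delta_j\hH$. Then \eqref{intro} is Peng's inequality for the ordinary Hamiltonian $\cH$.

To recover \cite[Theorem 5.1]{GMW}, take $N=\kappa=0$ and $\Xi^0=\{0\}$, and let $A$ be the delay generator on $H=\R^n\oplus L^2([-d,0];\R^n)$. For each lifted coefficient $\Phi(t,X,Y,u)$ of that paper, set
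\[
\phi(t,x,a,\mu)=\Phi\Big(t,x(t),\int x'(t)\,\mu(\mathrm dz'),a\Big).
\]
Then $\phi_\mu=\Phi_Y\,x'(t)$ and $\phi_{\mu x'x'}=0$, so Assumptions \ref{A1} and \ref{A2} follow from \cite[Section 2.4]{GMW}. Let $(p,q)$ and $P$ be the adjoint states of \cite{GMW}. After Yosida approximation, It\^o's formula for $\langle p,\cK\alpha\rangle$ and for $\langle PY^{t,h},Y^{t,h'}\rangle$ gives \eqref{adj} and \eqref{P}. By uniqueness, these adjoint states coincide with the ones constructed here.
\end{remark}

Theorem \ref{thm:main} tests optimality against deviations of a vanishing fraction of the population. A simultaneous spike of the whole population can move the conditional law by $\sqrt\eps$ through the common noise. This leads to a second condition.

\begin{theorem}\label{thm:third}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $u$ be optimal. Then for every admissible control $v$ and almost every $\tau\in(0,T)$,
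\begin{equation}\label{third}
\sum_{j:\ \tau_j<T}\Big(\E[\Delta_j\cH(\tau_j)]+\frac12\sum_{e_i\in\Xi^1}\E\langle P(\tau_j)h_{ij},h_{ij}\rangle+\frac12\sum_{e_i\in\Xi^0}\mathfrak P_{\tau_j}(h_{ij})\Big)\le0,
\end{equation}
where $\tau_j=\tau+d_j$, $h_{ij}=\Delta_j\sigma(\tau_j)e_i$ and $\Delta_j\cH=\langle\pi,\Delta_jF\rangle-\Delta_jl$.
\end{theorem}

\begin{proof}
We are in case (b) of Proposition \ref{prop:spike}. Choose $\tau$ as in the previous proof, with $\Delta_j\cH$ in place of $\delta_j\hH$. Put $X^\theta=X+\theta\xi^\eps$ and
\[
g(\theta)=\E\Big[\int_0^T\cH\big(t,X^\theta,\bu^\eps(t),\cL^1(X^\theta,\bu^\eps(t)),\pi(t)\big)\dd t-m\big(X^\theta,\cL^1(X^\theta)\big)\Big].
\]
Let $\alpha$ be the difference of the integrands in the state equations for $u^\eps$ and $u$. Then $\cK\alpha=\xi^\eps$, and the definition of $\cH$ gives
\[
J(u)-J(u^\eps)=\sum_j\int_{\tau_j}^{\tau_j+\eps}\E[\Delta_j\cH(t)]\dd t+g(1)-g(0)-\E\int_0^T\langle\pi,\alpha\rangle\dd t .
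\]
By \eqref{adj2}, the last expectation equals $\E[\int_0^T(\langle\pi,DF\xi^\eps\rangle-Dl\,\xi^\eps)\dd t-Dm\,\xi^\eps]$. This differs from $g'(0)$ only through the integrand on $I_\eps$. After exchanging $\omega^1$ and $\tilde\omega^1$, the difference is bounded as in \eqref{cross}, so it is $O(\eps^{3/2})$.

We compute $g''(\theta)$ from Assumption \ref{A3}. The second derivatives of $\cH$ and $m$ that occur converge in $L^{4/3}$ to their values along the optimal pair, by continuity and dominated convergence. Using $\|\xi^\eps\|_8^2=O(\eps)$ and permuting the three copies of $\Omega^1$, we find
\[
g(1)-g(0)-g'(0)=\int_0^1(1-\theta)g''(\theta)\dd\theta=\frac12\mathfrak Q(\xi^\eps)+o(\eps).
\]
Hence $0\ge J(u)-J(u^\eps)=\eps\sum_j\E[\Delta_j\cH(\tau_j)]+\frac12\mathfrak Q(\xi^\eps)+o(\eps)$. Proposition \ref{prop:dual}(b) now gives \eqref{third}.
\end{proof}

\begin{remark}
The following example separates the two conditions, and shows that the standing hypothesis $\Xi^1\ne\{0\}$ cannot be dropped from Theorem \ref{thm:main}. Let $H=\Xi^0=\R$, $N=0$, $\Uad=\{0,1\}$, $s\in\{1,-1\}$, and
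\[
\mathrm dX=u\dd W^0,\quad X(0)=0,\qquad J(u)=s\,\E\Big[\big(\E^1X(T)\big)^2-\frac12\int_0^Tu(t)\dd t\Big].
\]
For the candidate $u\equiv0$ we have $\pi=0$, $P=0$ and $\mathfrak P_t(1)=-2s$. With $v\equiv1$, the left-hand side of \eqref{smp} is $s/2$ and that of \eqref{third} is $-s/2$.

If $s=-1$, the candidate satisfies \eqref{smp} but is ruled out by \eqref{third}. If $s=1$, it is ruled out by \eqref{smp}, although it satisfies \eqref{third} for every deterministic $v$. Finally, let $s=1$ and $\Xi^1=\{0\}$. Then $\E^1X(T)=X(T)$ and $J(u)=\frac12\E\int_0^Tu\dd t$. So $u\equiv0$ is optimal, and \eqref{smp} fails.
\end{remark}

\appendix

\section{Operators on the Space of Continuous Paths}\label{app}

The lemma below is a variant of classical facts about operators on spaces of continuous functions, and the argument with disjoint supports comes from that theory, see \cite{Pel,DU}. We include a proof. For $y\in\cD$ and $k\in\mathbb N$, put
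\begin{equation}\label{smooth}
\Pi_ky(s)=k\int_{s-1/k}^sy(\max(s',0))\dd s' .
\end{equation}
Then $\Pi_ky\in\cC$ and $\|\Pi_ky\|\le\|y\|$. If $y$ is continuous, then $\Pi_ky\to y$ uniformly. The restriction of $\Pi_ky$ to $[0,t]$ depends only on $y|_{[0,t]}$, so the extensions below preserve non-anticipativity.

For $\tau\in[0,T)$ and $\eps>0$, let $\cC(\tau,\eps)$ be the space of paths in $\cC$ which vanish outside $(\tau,\tau+\eps)$. For a bounded linear map $L$ on $\cC$, let $\vartheta_L(\tau,\eps)$ be the norm of its restriction to $\cC(\tau,\eps)$.

\begin{lemma}\label{lem:thin}
Let $L$ be a bounded linear map from $\cC$ into a Hilbert space or into $\cC^*$, and let $\tau\in[0,T)$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\vartheta_L(\tau,\eps)\to0$ as $\eps\to0$.
\item For $y\in\cD$, the limit $Ly:=\lim_kL\Pi_ky$ exists in norm, and this extends $L$ with the same norm. If $y$ vanishes outside $(\tau,\tau+\eps]$, then $\|Ly\|\le\vartheta_L(\tau,2\eps)\|y\|$.
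\item A bounded bilinear form $B$ on $\cC$ extends to $\cD$ with the same norm by $B(y,y'):=\lim_kB(\Pi_ky,\Pi_ky')$. If $y$ vanishes outside $(\tau,\tau+\eps]$, then $|B(y,y')|\le\vartheta_L(\tau,2\eps)\|y\|\|y'\|$, where $L:x\mapsto B(x,\cdot)$. The analogous bound holds in the second argument.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\vartheta_L(\tau,\eps)>c>0$ for all $\eps$. A path in $\cC(\tau,\eps)$ vanishes at $\tau$. It is therefore a uniform limit of paths in $\cC(\tau,\eps)$, of no larger norm, which vanish near $\tau$. By induction we find $y_1,y_2,\ldots\in\cC$ with $\|y_k\|\le1$ and $\|Ly_k\|>c$, such that the sets $\{y_k\ne0\}$ are disjoint.

Fix $n$. The span of $Ly_1,\dots,Ly_n$ embeds isometrically into $L^1(\nu;H')$ for some finite measure $\nu$ and some Hilbert space $H'$. If the target of $L$ is a Hilbert space, take a unit point mass for $\nu$. If the target is $\cC^*$, we use Singer's theorem \cite{Hen}: $\cC^*$ is isometric to the space of $H$-valued Borel measures on $[0,T]$ of finite variation. We then take for $\nu$ the sum of the variations of the $Ly_k$ and pass to densities.

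Let $g_k\in L^1(\nu;H')$ correspond to $Ly_k$, and let $\epsilon_k$ be independent random signs. Since $\|\sum_k\epsilon_ky_k\|\le1$, the Kahane--Khintchine and Cauchy--Schwarz inequalities give, with an absolute constant $c_0>0$,
\[
\|L\|\ge\int\E\Big|\sum_{k\le n}\epsilon_kg_k\Big|\dd\nu\ge c_0\int\Big(\sum_{k\le n}|g_k|^2\Big)^{1/2}\dd\nu\ge\frac{c_0}{\sqrt n}\sum_{k\le n}\|Ly_k\|\ge c_0c\sqrt n .
\]
This is impossible for large $n$.

(ii) The limit exists and equals $Ly$ for $y\in\cC$. For $y=\one_{(t,T]}h$ and $k'\ge k$, the path $\Pi_ky-\Pi_{k'}y$ lies in $\cC(t,1/k)$ and has norm at most $|h|$. So $(L\Pi_ky)$ is a Cauchy sequence by (i). If $y$ vanishes outside $(\tau,\tau+\eps]$, then $\Pi_ky\in\cC(\tau,2\eps)$ for $k>1/\eps$, which gives the bound.

(iii) Let $L$ and $L'$ be the maps $x\mapsto B(x,\cdot)$ and $x\mapsto B(\cdot,x)$ from $\cC$ to $\cC^*$. Then
\[
|B(\Pi_ky,\Pi_ky')-B(\Pi_{k'}y,\Pi_{k'}y')|\le\|L(\Pi_k-\Pi_{k'})y\|\,\|y'\|+\|y\|\,\|L'(\Pi_k-\Pi_{k'})y'\|,
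\]
and all the assertions follow from (ii).
\end{proof}

\end{document}
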